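# Energy-limited Joint Source–Channel Coding of Vector Sources via Layered Pulse Position Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A block of $k$ source samples is sent over an infinite-bandwidth additive white Gaussian noise channel at a given total energy-to-noise ratio (ENR). For every fixed $k\ge2$, we show that the least quadratic distortion is

$$\mathrm{ENR}^{-3\nu+o(1)}\exp\Big\{-\frac{2\,\mathrm{ENR}}{(\sqrt2+\sqrt k)^2}\Big\},$$

where $\nu=1/4$ for $k=2$ and $\nu=1/\sqrt{2k}$ for $k\ge3$. Quantization followed by orthogonal or simplex signaling attains only the factor $\mathrm{ENR}^{-\nu}$, even with the best quantizer and receiver. Joint source–channel coding therefore exactly triples the polynomial decay order. The optimum is attained by layered pulse position modulation (PPM), and the matching converse holds for all modulators. The results extend to every error moment of order $p\le k$.

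## I. Introduction

A battery-powered sensor typically has few measurements to report, ample bandwidth and little energy. The standard model for this situation is the transmission of $k$ samples over a continuous-time additive white Gaussian noise (AWGN) channel, with a constraint on energy alone. Separate source and channel coding is optimal as $k\to\infty$ [2]. For fixed $k$, one would like to know the best possible distortion and how much separation loses.

For $k=1$ and quadratic distortion, Burnashev [3], [4] proved that the optimal exponential decay is $e^{-\mathrm{ENR}/3}$. Sevinç and Tuncel [5] optimized schemes that combine a quantizer with orthogonal signals. Lev and Khina [1] showed that analog PPM attains the order $\mathrm{ENR}^{-1/3}e^{-\mathrm{ENR}/3}$. They asked for the optimal coefficients in the converse, for a lower bound on the distortion of separation-based schemes, and for a non-trivial scheme for vector sources.

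In the scalar case, the factor $\mathrm{ENR}^{-1/3}$ does not by itself distinguish the two architectures. Indeed, $M$ orthogonal signals give distortion $O(M^{-2}+MQ(\sqrt{\mathrm{ENR}}))$, which has the same order for the best $M$.

Less has been published for vector sources. For the error moment of order $p\le k$, Merhav's bounds [6, Secs. 5–6] place the optimal exponent between

$$\mathcal E\triangleq\frac{p}{(\sqrt p+\sqrt k)^2}$$

and $p/(p+k)$. A gap also remains in Burnashev's scalar bounds for $p<2$; see [7].

In this work, we determine the optimal distortion $D^*$ up to a subpolynomial factor for all $0<p\le k$. We also determine the best separation-based distortion $D_{\rm sep}$ up to a constant factor:

$$D^*=\mathrm{ENR}^{-3\nu+o(1)}e^{-\mathcal E\,\mathrm{ENR}},\qquad D_{\rm sep}\asymp\mathrm{ENR}^{-\nu}e^{-\mathcal E\,\mathrm{ENR}},\qquad \nu\triangleq\begin{cases}\frac12\sqrt{p/k},&p<k,\\ \frac14,&p=k.\end{cases}\tag{1}$$

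The scheme sends one PPM pulse for each binary resolution of the source. Its signal set is a version of Sahai's repeated PPM for anytime communication [9], and the link between tree codes and polymers on trees appears in [10]. The gain has a simple origin. With orthogonal signals, the scores of the wrong codewords are independent, and their maximum has a logarithmic correction with coefficient $1/2$. With layered PPM, they form a branching random walk, whose maximum has Bramson's coefficient $3/2$ [11]–[13].

The main task is to show that no other signal set does better. Our tool is the Ehrhard–Borell inequality [14], [15]. Its use here is inspired by work on convex functions of Gaussian vectors [16], [17]; see also [18]. We apply it to order statistics of such functions, which need not be convex.

Sec. I-A fixes notation and Sec. II states the problem. Sec. III proves (1), with the technical estimates deferred to the appendices. Sec. IV compares the decay orders, and Sec. V lists what remains open.

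### A. Notation

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. The standard Gaussian density and tail function are $\varphi$ and $Q$. Positive constants $c,C$ may depend on $k$, $p$, the source and a parameter $\varepsilon$ introduced below, but not on the ENR. We write $f\asymp h$ if $ch\le f\le Ch$. All statements are for sufficiently large ENR. We use freely

$$Q(y+t)\le Q(y)e^{-yt-t^2/2}\quad(t\ge0),\qquad Q(y)\asymp\frac{e^{-y^2/2}}{1+y}\quad(y\ge0).\tag{2}$$

## II. Problem Statement

*Source.* The vector $x\in\mathbb R^k$ has a density that is bounded below on some cube, and $\mathbb Ee^{\lambda_0\|x\|}<\infty$ for some $\lambda_0>0$. Uniform and Gaussian sources qualify.

*Transmitter.* Maps $x$ measurably to a waveform $s_x$ with $\int s_x^2(t)\,dt\le E$ for all $x$.

*Channel.* Adds white Gaussian noise of two-sided spectral density $N_0/2$. We set $\mathrm{ENR}\triangleq E/N_0$, where $E$ is the energy of the whole block.

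*Receiver.* Forms an estimate $\hat x$ from the channel output.

*Distortion.* $D\triangleq\mathbb E\|x-\hat x\|^p$, where $0<p\le k$. Its infimum over all schemes is $D^*$.

*Separation.* A scheme is *separation-based* if it quantizes $x$ with an arbitrary finite partition and assigns orthogonal or regular-simplex signals of energy $E$ to the cells. The receiver is unrestricted. The infimum of $D$ over these schemes is $D_{\rm sep}$. This class contains the separation-based schemes discussed in [1]. Moreover, the simplex minimizes the message error probability among equal-energy signal sets [8].

*Regime.* The bandwidth is unlimited, $k$ and $p$ are fixed, and $\mathrm{ENR}\to\infty$. We expand waveforms in an orthonormal basis and scale the noise coordinates to be standard Gaussian. The signals then have squared norm at most $A\triangleq2\,\mathrm{ENR}$. Throughout,

$$a\triangleq\sqrt A,\qquad\Lambda\triangleq\log A,\qquad\rho\triangleq\sqrt{p/k}\in(0,1],\qquad g\triangleq\frac1{1+\rho},$$

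so that $\mathcal E=\rho^2g^2$.

## III. Main Results

### A. Upper Bound on the Distortion of Layered PPM

Let $b=2^k$, $\sigma^2=2\log b$ and $n=\lfloor g^2A/\sigma^2\rfloor$. Let $B$ be the least power of $b$ with $B\ge A^{3\nu/\rho^2}$.

The transmitter applies the compander $\kappa(t)=1/(1+e^{-\lambda t})$, with $\lambda=\lambda_0/(2p)$, to each coordinate of $x$. It divides the unit cube into $B$ equal cubes, called *roots*. Each root is subdivided $n$ times, each time into $b$ equal cubes. Roots have height $n$, and the smallest cubes, the *leaves*, have height $0$.

Every non-root cube has its own time slot. The transmitter sends a pulse of normalized amplitude $\sigma/g$ in the slots of the $n$ non-root cubes that contain $\kappa(x)$. The squared norm is $n\sigma^2/g^2\le A$.

The likelihood of a cube is the sum of the likelihoods of its leaves. The receiver selects the most likely root, then its most likely child, and so on. It outputs $\kappa^{-1}$ of a uniformly drawn point of the final leaf. This randomness can be fixed without increasing $D$.

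**Proposition 1.** *Layered PPM attains $D\le C\Lambda^5A^{-3\nu}e^{-\mathcal E\,\mathrm{ENR}}$.*

*Proof:* Let $\kappa(x')$ be uniform on the dyadic cube of side $h$ that contains $\kappa(x)$. We first show that

$$\mathbb E\|x-x'\|^p\le Ch^p.\tag{3}$$

It suffices to treat one coordinate. If the dyadic interval touches neither $0$ nor $1$, then $(\kappa^{-1})'\le Ce^{\lambda|x|}$ on it. Otherwise $he^{\lambda|x|}\ge c$, and $\mathbb E[|x-x'|^p\mid x]\le C(1+|x|)^p$. In both cases the conditional moment is at most $Ch^pe^{p\lambda|x|}(1+|x|)^p$, which gives (3).

Next, fix a cube of height $j\ge1$ and let the output be pure noise. For a leaf $\alpha$ of this cube, let $V(\alpha)$ be the sum of $\sigma z-\sigma^2$ over the $j$ slots leading from the cube to $\alpha$, where $z$ is the output of the slot. The likelihood ratio of these $j$ pulses is $b^{(1-\rho^2)j}e^{V(\alpha)/g}$. Put $W^{(j)}=\sum_\alpha e^{V(\alpha)/g}$.

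App. A shows that if $2\le B'\le B$ and $W_1,\dots,W_{B'}\ge0$ are i.i.d. and stochastically dominated by $W^{(j)}$, then

$$\mathbb E\Big[\sum_iW_i-\max_iW_i\Big]\le C\Lambda^5(B')^{1+\rho}j^{-3\nu(1+\rho)/\rho}.\tag{4}$$

By symmetry, the error probabilities do not depend on the transmitted leaf. Changing measure to pure noise, the probability $P_j$ that the true cube of height $j$ has a wrong most likely child equals $b^{-\rho^2j}$ times an expectation of the form (4), with $B'=b$. The same computation applies to the choice of the root. Since $3\nu(1+\rho)/\rho\ge3/2$,

$$P_j\le C\Lambda^5j^{-3/2}b^{-\rho^2j},\qquad P_{\rm root}\le C\Lambda^5B^\rho n^{-3\nu(1+\rho)/\rho}b^{-\rho^2n}.$$

Given the place of the first wrong decision, the decoded leaf is uniform over the leaves of the wrong alternatives, again by symmetry. These fill at least half of the cube in which the decision was made. Hence (3) gives

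$$D\le C(Bb^n)^{-\rho^2}\Big(1+\sum_{j=1}^nb^{\rho^2j}P_j\Big)+CP_{\rm root}\le C\Lambda^5A^{-3\nu}b^{-\rho^2n}.$$

Finally, $b^{-\rho^2n}\asymp e^{-\mathcal E\,\mathrm{ENR}}$. ∎

### B. The Distortion of Separation-based Schemes

**Theorem 1.** *For $0<p\le k$, $D_{\rm sep}\asymp\mathrm{ENR}^{-\nu}e^{-\mathcal E\,\mathrm{ENR}}$.*

*Proof:* Let $M\asymp A^{\nu/\rho^2}e^{g^2A/2}$ be a power of $2^k$. The claim is that $D_{\rm sep}\asymp M^{-\rho^2}$. Define $y_M$ by $MQ(y_M)=1$. Then $y_M^2/2=\log M-\Lambda/2+O(1)$, and substitution gives

$$M^{-1}e^{ay_M-A/2}\asymp M^{-\rho^2}\quad(\rho<1),\qquad Ma^{-1}e^{-A/4}\asymp M^{-1}\quad(\rho=1).\tag{5}$$

For the upper bound, quantize $\kappa(x)$ into $M$ equal cubes and use orthogonal signals with maximum-likelihood decoding. By (3), $D\le C(M^{-\rho^2}+P_e)$. For $\rho<1$, both $a-y_M$ and $2y_M-a$ are of order $a$, so

$$P_e\le\int\varphi(y-a)\min\{1,MQ(y)\}\,dy\le\frac Ca\varphi(a-y_M)\asymp M^{-1}e^{ay_M-A/2}.$$

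For $\rho=1$, use $P_e\le MQ(a/\sqrt2)$. In both cases (5) applies.

For the lower bound, consider orthogonal signals first. At the cost of a constant factor, take the source to be uniform on two equal cubes $U_0,U_1$ at positive distance. A cell of probability $q$ contributes at least $cq^{1+\rho^2}$ to $D$. Thus either $D\ge cM^{-\rho^2}$ and we are done, or the cells of probability above $1/M$ have total probability at most $1/8$.

In the latter case, the other cells can be split into disjoint families $\mathcal I_0,\mathcal I_1$ such that $\mathcal I_h$ covers probability at least $1/8$ of $U_h$. A random split does this, by Chebyshev's inequality. For $i\in\mathcal I_h$, let $q_i\le1/M$ be the probability of the part of cell $i$ in $U_h$. Every estimate is far from $U_0$ or from $U_1$, so

$$D\ge c\,\mathbb E\min_{h=0,1}\sum_{i\in\mathcal I_h}q_ie^{az_i-A/2},$$

where the $z_i$ are i.i.d. standard Gaussian.

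Each family contains $\lfloor M/20\rfloor$ disjoint groups of weight between $1/M$ and $2/M$. Draw one representative from each group with probability proportional to $q_i$. Jensen's inequality for the concave function $\min$ allows us to replace each group by its representative. Keeping only the largest term of each sum gives

$$D\ge\frac cM\int ae^{ay-A/2}\min\{1,MQ(y)\}^2\,dy.$$

Restrict the integral to $y\le y_M$ if $\rho<1$, and to $[a/2+1,a/2+2]$ if $\rho=1$. By (5), $D\ge cM^{-\rho^2}$.

Finally, a simplex of $M'$ signals is a translate of an orthogonal set of squared norm $AM'/(M'-1)$. If $M'>A+1$, this changes the bound only by a constant factor. Otherwise, quantization alone causes distortion at least $cA^{-\rho^2}$. ∎

### C. Lower Bound on the Distortion of Arbitrary Schemes

In this subsection and in Apps. B–D, we take $A=2\,\mathrm{ENR}+1$. Fix $\varepsilon\in(0,1)$ and write $r_j=j\log2$. Let $n$ now be a multiple of $k$ with

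$$r_n=\frac{g^2A}2+\Big(\frac{3\nu}{\rho^2}+\frac\varepsilon\rho\Big)\Lambda+O(1).$$

**Proposition 2.** *For large ENR, no scheme attains $D\le A^{-\varepsilon}e^{-\rho^2r_n}$.*

*Proof:* Suppose that one does. We extract from it a code indexed by a binary tree, and then exhibit an event of probability greater than one.

*Reduction to a tree.* After an affine scaling, the source density is bounded below on $[0,2]^k$. Let $n'=n/k$, $\omega_1=1$ and $\omega_i-\omega_{i+1}=\frac14\min\{i,n'+1-i\}^{-2}$. All the $\omega_i$ are positive. Given a shift $\vartheta\in[0,1]^k$, assign to the leaf $\alpha\in\{0,1\}^n$ the point $x_\alpha$ with coordinates

$$\vartheta_l+\sum_{i=1}^{n'}\alpha_{k(i-1)+l}\,2^{-i}\omega_i,\qquad l=1,\dots,k.$$

Say that two leaves *split at height $j$* if their lowest common ancestor has height $j$. Their points are then at distance at least $d_j=c\,2^{-(n-j)/k}\langle j\rangle^{-2}$, where $\langle j\rangle=1+\min\{j,n-j\}$.

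Averaging over $\vartheta$ gives a shift for which at least half of the leaves have conditional distortion at most $CD$. Retain only these. By Markov's inequality, each retained leaf satisfies

$$\Pr\big(\|\hat x-x_\alpha\|\ge d_j/2\mid x=x_\alpha\big)\le\eta_j\triangleq CA^{-\varepsilon}\langle j\rangle^{2p}e^{-\rho^2r_j}.\tag{6}$$

Give each retained signal one private extra coordinate, which the receiver ignores, so that its norm is exactly $a$. The signals are now $a\mathbf e_\alpha$, where the $\mathbf e_\alpha$ are linearly independent unit vectors. Let $z$ be a standard Gaussian vector in their span, and put $X_\alpha=\langle\mathbf e_\alpha,z\rangle$.

Let $\mathcal C$ be any set of retained leaves. For a node $v$, let $M_v$ be the maximum of $X_\alpha$ over the leaves of $\mathcal C$ below $v$, with $\max\emptyset=-\infty$. Let $M_v^-$ be the smaller of the maxima of its two children.

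If two leaves split at height $j$, the event in (6) occurs for at least one of them. Sum (6) over the leaves below a node $v$ of height $j$, and change measure to pure noise. This gives

$$\mathbb E\,e^{aM_v^--A/2}\le2^j\eta_j.\tag{7}$$

Binary testing gives $Q(a\|\mathbf e_\alpha-\mathbf e_{\alpha'}\|/2)\le\eta_j$ for leaves that split at height $j$. Hence

$$A\|\mathbf e_\alpha-\mathbf e_{\alpha'}\|^2\ge c(j+\Lambda).\tag{8}$$

Only (7) and (8) are used from now on.

*Efficiency of the union bound.* For $v$ of height $j$, define

$$\pi_v(u)=\frac{\Pr(M_v>u)}{2^jQ(u)}\le1,\qquad\pi_v^-(u)=\frac{\Pr(M_v^->u)}{2^jQ(u)},\qquad\Pi_j(u)=\operatorname{av}_j\pi_v(u),$$

where $\operatorname{av}_j$ is the average over all $2^{n-j}$ nodes of height $j$. By inclusion–exclusion,

$$\Pi_{j-1}-\Pi_j=\operatorname{av}_j\pi_v^-\ge0.\tag{9}$$

Moreover, $\pi_v$ is nondecreasing in $u$. Indeed, $\alpha$ attains the maximum below $v$ exactly when $X_\alpha\ge\zeta_\alpha$, where

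$$\zeta_\alpha=\max_{\alpha'\ne\alpha}\frac{X_{\alpha'}-\langle\mathbf e_\alpha,\mathbf e_{\alpha'}\rangle X_\alpha}{1-\langle\mathbf e_\alpha,\mathbf e_{\alpha'}\rangle}$$

is independent of $X_\alpha$. Therefore

$$\Pr(M_v>u)=\sum_\alpha\mathbb E\,Q(\max\{u,\zeta_\alpha\}),\tag{10}$$

and the ratio of each term to $Q(u)$ is nondecreasing.

*The critical threshold.* Define $u_*$ by $au_*-A/2=(1-\rho^2)r_n$. Direct computation gives

$$ga\le u_*\le ga+C\Lambda/a,\qquad2^nQ(u_*)\asymp A^{3\nu/\rho+\varepsilon-1/2}.\tag{11}$$

Put $K=\Lambda^{100/\varepsilon}$ and $\ell_j=u_*^2/2-r_j$. Where $r_j,\ell_j>0$, put

$$m_j=\min\{r_j,\ell_j\},\qquad w_j=\sqrt{\ell_j/r_j}.$$

Note that $r_j\ell_j\asymp Am_j$. The quantity $w_j$ decreases in $j$, and is the scale on which $\Pi_j$ can vary near $u_*$. Call $j$ a *middle level* if $m_j\ge K^{20}$.

Suppose $|\mathcal C|\ge K^{-26}2^n$. App. B shows that at the first middle level,

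$$\Pi_j(u_*)\ge A^{-o(1)}.\tag{12}$$

App. C, the core of the proof, deduces that at every middle level,

$$\Pi_j(u_*+w_j/\Lambda)\ge A^{-\varepsilon/4}\,w_j/a.\tag{13}$$

For $\rho<1$, App. B then shows that (13) implies

$$\Pi_n(u_*+t)\ge A^{-1-\varepsilon/3}\quad\text{for some }0\le t\le C\Lambda^{0.7}/a.\tag{14}$$

For $\rho<1$, take $\mathcal C$ to be all retained leaves. By (11), $2^nQ(u_*+t)=A^{1+\varepsilon-o(1)}$. Then (14) gives

$$\Pr\Big(\max_\alpha X_\alpha>u_*+t\Big)\ge A^{2\varepsilon/3-o(1)}>1,$$

which is impossible. For $\rho=1$, App. D derives a contradiction from (13) and (7). ∎

**Theorem 2.** *For every $k\ge1$, every $0<p\le k$ and every source as in Sec. II,*

$$D^*=\mathrm{ENR}^{-3\nu+o(1)}\exp\Big\{-\frac{p\,\mathrm{ENR}}{(\sqrt p+\sqrt k)^2}\Big\}.$$

*Layered PPM attains this order, and $D_{\rm sep}/D^*=\mathrm{ENR}^{2\nu+o(1)}$.*

*Proof:* Prop. 2 gives $D^*\ge cA^{-3\nu-2\varepsilon}e^{-\mathcal E\,\mathrm{ENR}}$ for every $\varepsilon\in(0,1)$. Combine this with Prop. 1 and Th. 1. ∎

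*Remark 1.* Equivalently, the least ENR that achieves distortion $D\to0$ satisfies

$$\mathcal E\cdot\mathrm{ENR}=\log\frac1D-(3\nu+o(1))\log\log\frac1D.$$

For separation-based schemes, $\nu$ replaces $3\nu$.

## IV. Comparison of Decay Orders

For quadratic distortion, Ths. 1 and 2 give the following values.

| $k$ | Exponent $\mathcal E$ | Separation order $\nu$ | Optimal order $3\nu$ |
|---|---|---|---|
| 2 | 1/4 | 1/4 | 3/4 |
| 3 | 0.202 | 0.408 | 1.225 |
| 4 | 0.172 | 0.354 | 1.061 |
| 8 | 1/9 | 1/4 | 3/4 |

The first row also describes a scalar source under absolute error. The case $p=k$ is exceptional because the rate $g^2\,\mathrm{ENR}$ then equals the critical rate $\mathrm{ENR}/4$ of the channel.

## V. Discussion and Future Research

For every fixed block of two or more samples, joint coding improves on separation by a power of the ENR, and layered PPM attains the largest such power. The scheme is digital. Its gain comes from matching the correlations of the signals to the geometry of the source at every resolution.

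The factor $\mathrm{ENR}^{o(1)}$ in Th. 2 is not determined here. We conjecture that it can be replaced by a factor bounded above and below by constants. The range $p>k$, which contains the scalar quadratic problem of [1], is outside the scope of this work.

The results are asymptotic, and we have not established the ENR at which layered PPM overtakes separation. It would also be interesting to know whether a similar correction occurs under a bandwidth constraint.

## Appendix A: Proof of the Bound (4) in Prop. 1

We use the truncated first-moment method for branching random walks [12], [13]. Let $S_i$ be a random walk with $\mathcal N(0,\sigma^2)$ steps. Since $b\,\mathbb Ee^{\sigma z-\sigma^2}=1$, exponential tilting gives

$$\mathbb E\sum_\alpha F(\text{path of }V\text{ to }\alpha)=\mathbb E\big[e^{-S_j}F(S_1,\dots,S_j)\big]$$

for every $F\ge0$. The sum of $e^V$ over a generation is a martingale of mean one. Hence $V$ exceeds $L$ somewhere in the tree with probability at most $e^{-L}$.

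We also use the ballot estimate [13, Sec. 2.1]: for $L,t\ge0$,

$$\Pr\Big(\max_{i\le j}S_i\le L,\ L-S_j\in[t,t+1]\Big)\le C(1+L)(1+t)j^{-3/2}.$$

Let $\bar F(y)=\Pr(W^{(j)}>e^{y/g})$ and $L=\max\{y,0\}+2\log(2j)$. The indicator of $\{W^{(j)}>e^{y/g}\}$ is at most $\sum_\alpha\min\{1,e^{(1+\rho)(V(\alpha)-y)}\}$. Therefore

$$\bar F(y)\le e^{-L}+e^{-y}\,\mathbb E\Big[e^{-\rho|S_j-y|};\ \max_{i\le j}S_i\le L\Big]\le C\log(2j)\big(|y|+\log(2j)\big)j^{-3/2}e^{-y}.\tag{15}$$

The left side of (4) equals $\int_0^\infty\mathbb E(\#\{i:W_i>t\}-1)_+\,dt$, which is at most

$$2\int\min\{B'\bar F(y),(B'\bar F(y))^2\}\,e^{(1+\rho)y}\,dy.$$

For $\rho<1$, split the integral at $y_0=\log(B'j^{-3/2})=O(\Lambda)$. By (15), the integrand decays exponentially on both sides of $y_0$. The integral is thus at most $C\Lambda^4e^{(1+\rho)y_0}$.

For $\rho=1$, put $y_1=2\sqrt j\log(2j)$. By (15), the range $|y|\le y_1$ contributes at most $C\Lambda^5(B')^2j^{-3/2}$. The range $y<-y_1$ contributes at most $B'e^{-2y_1}$. For $y>y_1$, the first moment without truncation gives

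$$\bar F(y)\le e^{-y}\,\mathbb Ee^{(S_j-y)/\sqrt j}\le Ce^{-y-y/\sqrt j},$$

so this range contributes at most $C(B')^2j^{-7/2}$. ∎

## Appendix B: The Lowest and Highest Levels in Prop. 2

All thresholds in Apps. B–D at which $\Pi_j$ is evaluated are $ga(1+o(1))$. Lemmas 1–5 hold for every set $\mathcal C$ of retained leaves.

Let $\gamma$ be the law of $z$ and $\Phi=1-Q$. The Ehrhard–Borell inequality [14], [15] states that

$$\Phi^{-1}(\gamma(U))\ge(1-\theta)\Phi^{-1}(\gamma(U_0))+\theta\,\Phi^{-1}(\gamma(U_1))$$

for $\theta\in[0,1]$ and Borel sets of positive measure with $(1-\theta)U_0+\theta U_1\subseteq U$.

Let $F^{(q)}$ be the $q$-th largest of finitely many convex functions of $z$, or $-\infty$ if there are fewer than $q$. A subscript $\theta$ denotes linear interpolation, as in $u_\theta=(1-\theta)u_0+\theta u_1$. A convex function that exceeds $u_\theta$ at $z_\theta$ must exceed $u_0$ at $z_0$ or $u_1$ at $z_1$. Consequently,

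$$\Pr(F^{(q)}>u_0)\le Q(\psi_0),\ \ \Pr(F^{(q')}>u_1)\le Q(\psi_1)\ \Longrightarrow\ \Pr(F^{(q+q'-1)}>u_\theta)\le Q(\psi_\theta).\tag{16}$$

**Lemma 1.** *Let $m_j\ge\Lambda^{0.9}$ and $1\le\Xi\le c\sqrt{m_j}$, with $c$ small. Put $\mathcal N_q(u)=\Pr(F^{(q)}>u)/(2^jQ(u))$.*

*(a) Suppose that $|u_i-u_*|\le3\Xi w_j$ and $\lambda_i\ge0$ for $i=0,1$, and that $|\lambda_1-\lambda_0|\le\Xi^2$. If $\mathcal N_q(u_0)\le e^{-\lambda_0}$ and $\mathcal N_{q'}(u_1)\le e^{-\lambda_1}$, then*

$$\log\mathcal N_{q+q'-1}(u_\theta)\le-\lambda_\theta+\frac{\theta(1-\theta)}2\Big[\frac{(u_1-u_0)^2}{w_j^2}+\frac{C\Xi^3}{\sqrt{m_j}}\Big].$$

*(b) If $\mathcal N_1\le1$ everywhere, then for $u,u'$ within $\Xi w_j$ of $u_*$,*

$$\mathcal N_1(u')\le e^{C\Xi|u'-u|/w_j}\big(\mathcal N_1(u)+e^{-\Xi^2}\big).$$

*Proof:* Let $\Gamma=-\log Q$. For $y>0$ we have $y\le\Gamma'(y)\le y+1/y$ and $1-2/y^2\le\Gamma''(y)\le1$. Drop the index $j$, put $d=u_1-u_0$, and define $\psi(\theta)$ by

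$$\Gamma(\psi(\theta))=\Gamma(u_\theta)-r+\lambda_\theta.$$

By (2), $\psi(\theta)\ge\sqrt{u_\theta^2-2r}$. Also, $u_\theta^2-2r=2\ell(1+O(\Xi/\sqrt m))$. Differentiation gives

$$\psi'(\theta)^2\le\frac{\big((u_\theta+1/u_\theta)|d|+\Xi^2\big)^2}{u_\theta^2-2r}\le d^2+\frac{d^2}{w^2}+\frac{C\Xi^3}{\sqrt m},$$

where we used $|d|\le6\Xi w$ and $aw/\ell\asymp m^{-1/2}$. The same bound holds for $(\psi_1-\psi_0)^2$, where $\psi_i=\psi(i)$.

The bounds on $\Gamma''$ give

$$\Gamma(\psi_\theta)\ge(1-\theta)\Gamma(\psi_0)+\theta\Gamma(\psi_1)-\tfrac12\theta(1-\theta)(\psi_1-\psi_0)^2,$$

$$(1-\theta)\Gamma(u_0)+\theta\Gamma(u_1)\ge\Gamma(u_\theta)+\tfrac12\theta(1-\theta)d^2(1-C/A).$$

Since $d^2/A\le C\Xi^2/m$, part (a) follows from (16).

For (b), apply (a) with $q=q'=1$, $u_0=u$ and $u_1=u\pm2\Xi w$, on the side of $u'$. Take $e^{-\lambda_0}=\max\{\mathcal N_1(u),e^{-\Xi^2}\}$ and $\lambda_1=0$. ∎

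The next lemma turns the moment bound (7) into a Gaussian bound on the loss in (9).

**Lemma 2.** *Let $v$ have height $j$. Let $u_*\le u_1=ga(1+o(1))$, $\rho_1=a/u_1-1$, $0<R\le u_1^2/2$ and $\bar\psi=\sqrt{u_1^2-2R}$. Suppose that*

$$2^{j+1}\eta_j<e^{(1-\rho_1^2)R}.\tag{17}$$

*Then, for $0\le t\le\rho u_1/8$,*

$$\pi_v^-(u_1+t)\le C\big(e^{-Rt^2/\bar\psi^2}+e^{-cat}\big)\Big(\pi_v(u_1)+\frac{Q(\bar\psi)}{2^jQ(u_1)}\Big),$$

*where the first exponential is omitted if $\bar\psi=0$.*

*Proof:* Define $\psi_1$ by $Q(\psi_1)=\max\{\Pr(M_v>u_1),Q(\bar\psi)\}$. Let $\psi_+=\max\{\psi_1,0\}$ and $R'=(u_1^2-\psi_+^2)/2\ge R$. Since $0<\rho_1\le1$, (17) also holds with $R'$. By (2), it suffices to prove

$$\Pr(M_v^->u_1+t)\le C\big(e^{-Rt^2/\bar\psi^2}+e^{-cat}\big)Q(\psi_1)e^{-u_1t-t^2/2}.\tag{18}$$

Suppose first that $\psi_1>0$ and $u_1t\le\rho_1\psi_1^2$. Put $s=\psi_1/u_1$ and consider the line $y(\psi)=u_1+s(\psi-\psi_1)$. Let $\psi_2=\psi_1+t/s$, so that $y(\psi_2)=u_1+t$ and $\psi_2\le as$.

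We claim that $\Pr(M_v^->y(\psi_2))\le Q(\psi_2)$. If not, apply (16) to the maxima of the two children, with $q=1$ at $u_1$ and $q'=2$. It forces $\Pr(M_v^->y(\psi))>Q(\psi)$ for every $\psi\ge\psi_2$. Then

$$\mathbb Ee^{aM_v^-}\ge\int_{as}^\infty e^{ay(\psi)}\varphi(\psi)\,d\psi=\tfrac12e^{A/2+(1-\rho_1^2)R'},$$

contradicting (7) and (17). This proves the claim. By (2),

$$Q(\psi_2)\le Q(\psi_1)e^{-u_1t-t^2/2}e^{-R't^2/\psi_1^2},$$

and (18) follows.

In the remaining case, $\rho_1\psi_+^2\le u_1t$. Use Markov's inequality in (7), together with the identity $(1-\rho_1^2)u_1^2/2=au_1-A/2$:

$$\Pr(M_v^->u_1+t)\le e^{-at-(1-\rho_1^2)\psi_+^2/2}\le e^{-\psi_+^2/2-u_1t}\,e^{-\rho_1u_1t/2}.$$

Here $e^{-\psi_+^2/2}\le C(1+at)Q(\psi_1)$ and $t^2/2\le\rho_1u_1t/8$. Again (18) follows. ∎

We apply Lemma 2 in three zones of levels, with the following parameters.

| Zone | Levels | $u_1$ | $R$ | $f$ | $\xi$ | $\Xi^2$ |
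|---|---|---|---|---|---|---|
| Low | $\Lambda^{0.9}\le r_j\le2K^{20}$ | $u_*$ | $r_j-\Lambda^{0.8}$ | $e^{-\Lambda^{0.8}}$ | $\Lambda^{0.1}$ | $\Lambda^{0.8}$ |
| Middle | $m_j\ge K^{20}$ | $u_*+\Lambda^5a/r_j$ | $r_j-\Lambda^4$ | $ae^{-\Lambda^4}$ | $\Lambda^{0.6}$ | $\Lambda^4$ |
| High ($\rho<1$) | $\Lambda^{1.2}\le\ell_j\le2K^{20}$ | $u_*$ | $u_*^2/2-r_n+r_j$ | $A^{-1-\varepsilon}$ | $\Lambda^{0.1}$ | $20\Lambda$ |

To check (17), note that

$$\log(2^{j+1}\eta_j)=(1-\rho^2)r_j-\varepsilon\Lambda+O(1+\log\langle j\rangle).$$

- In the low zone, $\log\langle j\rangle=o(\Lambda)$ and $\rho_1\le\rho$.
- In the middle zone, $\rho_1^2\le\rho^2-c\Lambda^5/r_j$.
- In the high zone, $\log\langle j\rangle=o(\Lambda)$, and the definition of $u_*$ gives $(1-\rho_1^2)R=(1-\rho^2)r_j-o(1)$.

In each zone, (2) and (11) give $Q(\bar\psi)/(2^jQ(u_1))\le Cf$. The values of $u_1,R,f$ in the last row remain valid at all levels above the high zone.

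In the middle zone, $u_1-u_*\le C\Lambda^5K^{-10}w_j$. In all zones, $aw_j\ge c\sqrt{m_j}\ge\xi$. Thus Lemma 2, (9) and monotonicity give

$$\Pi_{j-1}(u_*+t)-\Pi_j(u_*+t)\le Ce^{-c\xi^2}\big(\Pi_j(u_*+t)+f\big),\qquad\xi w_j/2\le t=o(a).\tag{19}$$

In each zone, the number of levels times $e^{-c\xi^2}$ tends to zero.

**Lemma 3.** *If $i\le j$ lie in the same zone, then*

$$\Pi_j(u_*+\xi w_j)\ge e^{-C\xi\Xi(1+\log(w_i/w_j))}\,\Pi_i(u_*+\xi w_i)-C\Lambda f.$$

*Proof:* Suppose first that $w_i\le2w_j$, and let $u=u_*+\xi w_j$. Lemma 1(b), applied to each $M_v$ of height $i$, gives

$$\Pi_i(u)\ge e^{-C\xi\Xi}\Pi_i(u_*+\xi w_i)-f.$$

Summing (19) gives $\Pi_j(u)\ge\frac12\Pi_i(u)-f$. In general, repeat this step $O(1+\log(w_i/w_j))=O(\Lambda)$ times. ∎

*Proof of (12):* By (2), for $u>0$,

$$\Pr(X_\alpha+X_{\alpha'}>2u)\le Q(u)e^{-u^2\|\mathbf e_\alpha-\mathbf e_{\alpha'}\|^2/8}.\tag{20}$$

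By (8), this is at most $Q(u)A^{-c}$ for our thresholds. At the first low level $i$, Bonferroni's inequality therefore gives

$$\Pi_i(u_*+\xi w_i)\ge K^{-26}-2^iA^{-c}\ge K^{-26}/2.$$

The first middle level $j$ lies in the low zone, and $\log(w_i/w_j)=O(\log\Lambda)$. Lemma 3 and one further use of Lemma 1(b) give

$$\Pi_j(u_*)\ge e^{-C\sqrt\Lambda\log\Lambda}-C\Lambda e^{-\Lambda^{0.8}}=A^{-o(1)}.\qquad∎$$

*Proof of (14), given (13):* The last middle level $i$ lies in the high zone. Since $w_i\ge1/a$, (13) and monotonicity give $\Pi_i(u_*+\xi w_i)\ge A^{-1-\varepsilon/4}$.

Let $j$ be the last high level, and let $t=\xi w_j\asymp\Lambda^{0.7}/a$. Lemma 3 gives

$$\Pi_j(u_*+t)\ge A^{-1-\varepsilon/4}e^{-C\Lambda^{0.6}\log\Lambda}-C\Lambda A^{-1-\varepsilon}.$$

At each of the remaining $O(\Lambda^{1.2})$ levels, $\bar\psi^2\le C\Lambda^{1.2}$ and $R\asymp A$. By Lemma 2, the inequality in (19) holds there with this same $t$. Summing it proves (14). ∎

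## Appendix C: The Middle Levels in Prop. 2

Lemma 3 loses too much over the middle zone. We instead follow the derivative of

$$G_j(u)\triangleq\frac{u^2Q(u)}{\varphi(u)}\,\Pi_j(u)\asymp a\,\Pi_j(u),$$

and show that it hardly decreases with $j$.

The distributional Laplacian $\Delta F$ of a convex Lipschitz function is a nonnegative measure. For bounded Lipschitz $H$, Gaussian integration by parts reads

$$\int H\,\Delta F\,d\gamma=\mathbb E\big[H\langle z,\nabla F\rangle-\langle\nabla H,\nabla F\rangle\big].\tag{21}$$

Fix a nonempty node $v$ of middle height $j$. Write $M=M_v$, $T(u)=\Pr(M>u)$ and $Y(u)=\int_{M>u}\Delta M\,d\gamma$. Almost everywhere, $\langle z,\nabla M\rangle=M$ and $\|\nabla M\|=1$. Letting $H=h(M)$ increase to $1\{M>u\}$ in (21) gives $Y(u)=\mathbb E[M;M>u]+T'(u)$. Hence

$$\Big(\frac{u^2T}{\varphi}\Big)'=\frac u\varphi\big[uY+2T-u\,\mathbb E(M-u)_+\big].$$

The last term requires care, because $T/Q$ is nondecreasing. We bound it in terms of $T$ and $Y$. Put $U(u)=\mathbb E(M-u)_+$. Apply (21) with $h(y)=\min\{1,u(y-u)_+\}$. This gives

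$$Y(u)\ge\mathbb E[Mh(M)]-u\Pr(u<M<u+1/u)\ge U(u)-T(u)/u-u\,\mathbb E\big[1\{0<Z<1\}-\min\{1,Z_+\}\big],$$

where $Z=u(M-u)$. A more useful form follows directly from (10). For a fixed value $\zeta$ of $\zeta_\alpha$, the contributions of $\alpha$ to $T$, $U$ and $Y$ are:

| | $T$ | $U$ | $Y$ |
|---|---|---|---|
| $\zeta\le u$ | $Q(u)$ | $\varphi(u)-uQ(u)\le Q(u)/u$ | $0$ |
| $\zeta>u$ | $Q(\zeta)$ | $\varphi(\zeta)-uQ(\zeta)$ | $\varphi(\zeta)$ |

Thus the contribution to $uY+2T-uU$ lies between $Q(u)$ and $2Q(u)$ in the first case, and equals $(u^2+2)Q(\zeta)$ in the second. In the second case it is at most $C(Q(\zeta)+a\varphi(\zeta))$, and it is at least $c(Q(\zeta)+a\varphi(\zeta))$ when $\zeta\le2u$. Values $\zeta>2u$ contribute at most $2^j\varphi(2u)$ to $Y$. Consequently, $G_j'(u)\ge c\,\Pi_j(u)$ and

$$c\operatorname{av}_j\frac{T(u)+aY(u)}{2^jQ(u)}-e^{-cA}\le G_j'(u)\le C\operatorname{av}_j\frac{T(u)+aY(u)}{2^jQ(u)}.\tag{22}$$

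For $i<j$, let $\Sigma_i$ be the sum of the two largest maxima $M_{v'}$ over the descendants $v'$ of $v$ of height $i$. It is convex, and $\Sigma_i/2\le M$. If fewer than two of these descendants are nonempty, then $\Sigma_i=-\infty$ and the corresponding terms below vanish. Define

$$\Theta_{ij}(u)=\operatorname{av}_j\frac{\Pr(\Sigma_i>2u)}{2^jQ(u)}.$$

The next lemma compares $G_j'$ with these tails of convex functions. This makes Lemma 1(b) applicable to the derivative.

**Lemma 4.** *For a middle level $j$, $0\le i<j$ and $u,u'\in[u_*,u_*+w_j/\Lambda]$,*

$$(i+1)\Theta_{ij}(u)\le C\Lambda\,G_j'(u)+A^{-18},\tag{23}$$

$$G_j'(u')\le C\Lambda^4G_j'(u)+A^{-17}.\tag{24}$$

*Proof:* Let $\Omega=2M-\Sigma_i\ge0$ be the gap between the two largest maxima. The gradients of $\Sigma_i$ and $\Omega$ are the sum and the difference of two unit vectors, so they are orthogonal. By (8), $\|\nabla\Omega\|^2\ge c(i+1)/A$. Also, $\Delta\Omega\le2\Delta M$.

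Put $d=120\Lambda/a$. Apply (21) to the difference of convex functions $\Omega$, with $H=\chi(\Sigma_i)(d-\Omega)_+$, and let $\chi$ increase to $1_{(2u,\infty)}$. Since $H\Omega\ge0$ and $H\le d\,1\{M>u\}$,

$$\frac{c(i+1)}A\Pr(\Sigma_i>2u,\ \Omega<d)\le2d\,Y(u).$$

Moreover,

$$\Pr(\Sigma_i>2u,\ \Omega\ge d)\le2^jQ(u+d/2)\le2^jQ(u)A^{-20}.$$

With (22), this proves (23).

For a bound in the other direction, let $\beta=40\Lambda a$ and $F=\beta^{-1}\log\sum_\alpha e^{\beta X_\alpha}$. Let $\mu_\alpha=e^{\beta(X_\alpha-F)}$, and let $\alpha^*$ be the maximizing leaf. Then

$$\Delta F\le\beta\sum_\alpha\mu_\alpha\|\mathbf e_\alpha-\mathbf e_{\alpha^*}\|^2,\qquad\langle\nabla M,\nabla M-\nabla F\rangle\ge0.$$

Apply (21) to $M-F$, with $H=h(M)$ and nondecreasing $h$ tending to $1_{(u,\infty)}$. This yields

$$Y(u)\le\mathbb E\Big[\sum_\alpha\mu_\alpha\big(\beta\|\mathbf e_\alpha-\mathbf e_{\alpha^*}\|^2+M-X_\alpha\big);\ M>u\Big].\tag{25}$$

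Call $\alpha$ *near* if $M-X_\alpha\le1/a$. If $\alpha$ is not near, its term in (25) is at most $5\beta A^{-20}\min\{1,e^{-\beta(u-X_\alpha)/4}\}$. These terms have total expectation at most $C\beta A^{-20}2^jQ(u)$.

At most $2^{j+i}$ pairs below $v$ split at height $i+1$. Take $C_0$ large. By (20), outside an event of probability $CA^{-20}2^jQ(u)$, every such pair with $X_\alpha+X_{\alpha'}>2u-1/a$ satisfies

$$A\|\mathbf e_\alpha-\mathbf e_{\alpha'}\|^2\le C_0(i+1+\Lambda),$$

simultaneously for all $i$.

Finally, suppose that $M>u$ and a near leaf splits from $\alpha^*$ at height $i+1$. Then $\Sigma_{i'}>2u-1/a$ for each of the $i+1$ indices $i'\le i$. Inserting these three facts in (25) and using (22), we obtain

$$G_j'(u)\le C\Lambda^2J(u-1/a)+A^{-18},\qquad J\triangleq\Pi_j+\sum_{i<j}\Theta_{ij}.$$

Lemma 1(b), with $\Xi^2=20\Lambda$, applies to every $M$ and $\Sigma_i/2$. It gives $J(u'-1/a)\le CJ(u)+A^{-18}$. By (23) and $\Pi_j\le CG_j'$, we have $J(u)\le C\Lambda^2G_j'(u)+C\Lambda A^{-18}$. Combining the three inequalities proves (24). ∎

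**Lemma 5.** *Let $i<j$ be middle levels with $w_i\le(1+K^{-4})w_j$. Let $t=\tau w_j$, where $1/(K\Lambda)\le\tau\le1/\Lambda$, and put $I_l=G_l(u_*+t)-G_l(u_*)$. Then*

$$I_i\le(1+K^{-5})I_j+A^{-16}.$$

*Proof:* Fix $v$ of height $j$. Define $\mathcal N_q$ as in Lemma 1, using the maxima of its descendants of height $i$. Counting the descendants that exceed a threshold gives

$$\sum_{q\ge1}\mathcal N_q\le1,\qquad\Pi_i-\Pi_j=\operatorname{av}_j\sum_{q\ge2}\mathcal N_q.$$

We show that, apart from its first few terms, the last sum is no larger at $u_*+t$ than at $u_*$.

First consider $\tilde u=u_*+K^2w_j$. Apply Lemma 2 at each level $l\in(i,j]$ with the middle-zone parameters. These satisfy

$$\frac{\tilde u-u_1}{w_l}\ge K^2-2K^{-2},\qquad\frac R{\bar\psi^2}\ge\frac{1-C\Lambda^5K^{-20}}{2w_l^2}.$$

Hence $\pi_{v'}^-(\tilde u)\le Ce^{-K^4/2}$ for every node $v'$ at those levels. Summing (9) within the subtree of $v$ gives

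$$\sum_{q\ge2}\mathcal N_q(\tilde u)\le Cne^{-K^4/2}.$$

Let $\eta=K^{-3}$. For real $q\ge2/\eta$, put $q'=\lceil\eta q\rceil+1$. Since $\mathcal N_q$ decreases in $q$,

$$\mathcal N_{q'}(\tilde u)\le e^{-\lambda_1}\triangleq\frac{A^2e^{-K^4/2}}q.$$

Put $e^{-\lambda_0}=\max\{\mathcal N_{\lceil q\rceil}(u_*),A^{-20}/q\}\le1/q$. Then $K^4/2-22\Lambda\le\lambda_1-\lambda_0\le K^4$.

Apply Lemma 1(a) between $u_*$ and $\tilde u$, with $\Xi=K^2$ and $\theta=\tau/K^2$. Since $\lceil q\rceil+q'-1\le\lceil(1+2\eta)q\rceil$,

$$\log\mathcal N_{\lceil(1+2\eta)q\rceil}(u_*+t)\le-\lambda_0-\frac{\tau^2}2+23\theta\Lambda\le-\lambda_0-\frac{\tau^2}3.$$

Exponentiate and integrate over $2/\eta\le q\le2^n$. Bounding the lower ranks by $\mathcal N_2$ gives

$$\sum_{q\ge2}\mathcal N_q(u_*+t)\le(1+2\eta)e^{-\tau^2/3}\sum_{q\ge2}\mathcal N_q(u_*)+3K^3\mathcal N_2(u_*+t)+CnA^{-20}.$$

Between $u_*$ and $u_*+t$, the weight $u^2Q(u)/\varphi(u)$ grows by a factor of at most $(1+t/u_*)^2\le1+CK^{-10}$. Since $\tau^2\ge(K\Lambda)^{-2}$, the factor $e^{-\tau^2/3}$ absorbs both this growth and $1+2\eta$. Also, $\operatorname{av}_j\mathcal N_2\le\Theta_{ij}$. Therefore

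$$I_i-I_j\le CaK^3\Theta_{ij}(u_*+t)+A^{-18}.$$

We have $i\asymp r_j$. By (23), and by (24) averaged over $u\in[u_*,u_*+t]$,

$$\Theta_{ij}(u_*+t)\le\frac{C\Lambda^5I_j}{tr_j}+A^{-17}.$$

Finally, $a/(tr_j)\le C\Lambda K^{-9}$ and $C\Lambda^6K^{-6}\le K^{-5}$. ∎

*Proof of (13):* Let $i<j$ be middle levels with $w_i\le Kw_j$, and let $t=w_j/\Lambda\ge1/a$. Consecutive middle levels satisfy $w_{l-1}/w_l=1+O(K^{-20})$. Hence $[i,j]$ can be divided into at most $K^5$ intervals to which Lemma 5 applies with this same $t$. It follows that

$$I_i\le3I_j+3K^5A^{-16}.$$

By (24), $I_i/t$ and $I_j/t$ can be compared with the derivatives at $u_*$. This gives

$$G_i'(u_*)\le\Lambda^9G_j'(u_*)+A^{-15}.\tag{26}$$

Over the middle zone, $w_j$ varies by a factor of at most $A$. Thus any middle level is reached from the first one by at most $1+2\Lambda/\log K$ applications of (26). Since $K=\Lambda^{100/\varepsilon}$, the accumulated factor is at most $\Lambda^9A^{0.18\varepsilon}$.

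At the first middle level, $G_j'(u_*)\ge c\,\Pi_j(u_*)\ge A^{-o(1)}$ by (12). Hence $G_j'(u_*)\ge A^{-\varepsilon/5}$ at every middle level. One more use of (24) gives

$$\Pi_j(u_*+w_j/\Lambda)\ge\frac ca\int_{u_*}^{u_*+w_j/\Lambda}G_j'(u)\,du\ge A^{-\varepsilon/4}\frac{w_j}a.\qquad∎$$

## Appendix D: The Case $p=k$ in Prop. 2

Here $\rho=1$ and $u_*=a/2$. Choose $d$ with $K^{25}\le2^d<2K^{25}$. Call a node of height $n-d$ *full* if at least a quarter of its leaves are retained. At least $2^d/3$ nodes are full.

Fix $y\in[u_*+1,u_*+2]$ and put $\delta=e^{-a(y-u_*)/2}$. By (11), $2^nQ(y)\asymp A^{1/4+\varepsilon}\delta$. For a full node $v$, let

$$T_v=\Pr(M_v>y),\qquad\mathbf b_v=\mathbb E[z;M_v>y].$$

We will find two full nodes whose maxima both exceed $y$ too often for (7) to hold.

*Step 1: the size of $T_v$.* Take $\mathcal C$ to be the retained leaves below $v$. At the first level $j$ with $w_j\le1/\Lambda$, (13) gives $\Pi_j(y)\ge A^{-1/2-\varepsilon/3}$. By (19), the later middle levels remove only a vanishing fraction of this amount.

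At a node $v'$ of height $l$ above the middle zone, (7) gives $\Pr(M_{v'}^->y)\le\delta^2$, while $2^lQ(y)\ge\delta e^{-3K^{20}}$. So $\pi_{v'}^-(y)\le\delta e^{3K^{20}}$, which is negligible because $\delta\le e^{-a/2}$. Together with the union bound, this shows that

$$A^{-1/4+\varepsilon/2}\delta\le T_v\le A^2\delta.\tag{27}$$

*Step 2: $\|\mathbf b_v\|\le2K^{11}T_v$.* Suppose $\mathbf b_v\ne0$ and let $\mathbf n=\mathbf b_v/\|\mathbf b_v\|$. Let $\mathcal C'$ consist of the retained leaves below $v$ with $\langle\mathbf e_\alpha,\mathbf n\rangle\ge K^{11}/a$.

Integration by parts gives $\mathbf b_v=\varphi(y)\sum_\alpha\mathbf e_\alpha\Pr(\zeta_\alpha\le y)$. Since $\varphi(y)\le aQ(y)$, comparison with the terms of (10) yields

$$\|\mathbf b_v\|\le K^{11}T_v+a\Pr\Big(\max_{\alpha\in\mathcal C'}X_\alpha>y\Big).$$

Suppose that the last probability exceeds $T_v/a$, and take $\mathcal C=\mathcal C'$. Then $\Pi_l(y)\ge A^{-2}$ at every level $l$, by (9) and (27).

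Apply Lemma 3 in the middle zone, from a level $i$ with $\xi w_i\in[2,3]$ to the last middle level $j$. It gives $\Pi_j(u_*+\xi w_j)\ge e^{-C\Lambda^{3.6}}$. Since $\ell_j=K^{20}+O(1)$, some node $v'$ of height $j$ satisfies

$$\Pr(M_{v'}>u_*)\ge e^{-2K^{20}}\ge Q(2K^{10}).$$

Translating $z$ by $K^{10}\mathbf n$ raises every score in $\mathcal C'$ by at least $K^{21}/a$. By the Neyman–Pearson lemma,

$$\Pr(M_{v'}>u_*+K^{21}/a)\ge Q(3K^{10}).$$

The union bound makes the same probability at most $e^{-K^{21}/2}$, a contradiction. This proves Step 2.

*Step 3: a correlation bound.* Return to the set of all retained leaves. The vectors $\mathbf b_v/T_v$ have norm at most $2K^{11}$, and there are at least $K^{25}/3$ of them. Since the squared norm of their sum is nonnegative, there are two full nodes, labeled $0$ and $1$, with

$$\langle\mathbf b_0,\mathbf b_1\rangle\ge-\tfrac12T_0T_1.$$

Let $E_i=\{M_i>y\}$. We prove that

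$$C\Pr(E_0\cap E_1)\ge T_0T_1+\langle\mathbf b_0,\mathbf b_1\rangle-C\delta^{2.7}.\tag{28}$$

This is a rare-event analogue of Hu's covariance inequality for convex functions [20]. We derive it from the theorem of Nakamura and Tsuji [19, Th. 1.1]: convex sets $U_0,U_1$ with the same barycenter under a standard Gaussian measure $\gamma$ satisfy $\gamma(U_0\cap U_1)\ge\gamma(U_0)\gamma(U_1)$.

Let $t_0,t_1$ be two further independent standard Gaussians. Put

$$h(s)=\frac{\Pr(|t_0|\le1+c_1s)}{\Pr(|t_0|\le1)},$$

with $c_1$ chosen so that $h'(0)=1$. The function $h$ is bounded and Lipschitz, and $h(s)=1+s+O(s^2)$.

By (27), $T_i\le\delta^{0.95}$, so Hölder's inequality gives $\|\mathbf b_i\|\le\delta^{0.9}$. For $\|\mathbf q\|\le2\delta^{0.9}$, it also gives

$$\mathbb E\big[z\,h(\langle\mathbf q,z\rangle);E_i^c\big]=\mathbf q-\mathbf b_i+O(\delta^{1.8}).$$

These estimates are obtained by testing against unit vectors, so they do not depend on the dimension. By Brouwer's fixed-point theorem, the left side vanishes at some $\mathbf q_i=\mathbf b_i+O(\delta^{1.8})$.

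The sets

$$U_i=\{(z,t_0,t_1):M_i(z)\le y,\ |t_i|\le1+c_1\langle\mathbf q_i,z\rangle\}$$

are convex and have barycenter zero. With $h_i=h(\langle\mathbf q_i,z\rangle)$, the theorem therefore gives

$$\operatorname{Cov}(h_0-1_{E_0}h_0,\ h_1-1_{E_1}h_1)\ge0.$$

Expand this covariance. By the expansion of $h$ and Hölder's inequality, each of

$$\operatorname{Cov}(h_0,h_1),\qquad\operatorname{Cov}(h_0,1_{E_1}h_1),\qquad\operatorname{Cov}(1_{E_0}h_0,h_1)$$

equals $\langle\mathbf b_0,\mathbf b_1\rangle+O(\delta^{2.7})$. The fourth term is at most $C\Pr(E_0\cap E_1)-T_0T_1+O(\delta^{2.7})$. This proves (28).

*Step 4: conclusion.* By (27) and (28), $\Pr(E_0\cap E_1)\ge cA^{-1/2+\varepsilon}\delta^2$. On this event, the lowest common ancestor $v$ of the two nodes has $M_v^->y$. Summing over all nodes of height above $n-d$, we obtain, for every $y\in[u_*+1,u_*+2]$,

$$\sum_v\Pr(M_v^->y)\ge cA^{-1/2+\varepsilon}e^{-a(y-u_*)}.$$

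Multiply by $ae^{ay-A/2}=ae^{a(y-u_*)}$ and integrate over this interval:

$$\sum_v\mathbb E\,e^{aM_v^--A/2}\ge cA^\varepsilon.$$

By (7), the same sum is at most $C2^d(1+d)^{2p}A^{-\varepsilon}=A^{-\varepsilon+o(1)}$. This contradiction completes the proof of Prop. 2. ∎
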